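\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Dqc}{D_{\operatorname{qc}}}
\newcommand{\Dbc}{D^b_{\operatorname{coh}}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
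\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Spec}{Spec}

\title{Nonunique enhancements for derived categories of algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a quasi-compact quasi-separated scheme $X$, Canonaco, Neeman and Stellari proved that $\Dqc(X)$ and $\Perf(X)$ have unique dg enhancements. We show that neither statement extends to algebraic stacks. Over every field $k$ there is a smooth proper algebraic stack for which both categories have inequivalent $k$-linear enhancements. Over the complex numbers there is one for which both have infinitely many inequivalent enhancements as stable $\infty$-categories. The same construction shows that uniqueness fails for projective derived schemes.
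\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cX$ be an algebraic stack over a field $k$. The triangulated categories $\Dqc(\cX)$ and $\Perf(\cX)$ are homotopy categories of dg categories, and many constructions, such as Hochschild cohomology and moduli of objects, use the dg structure. For schemes, that structure is determined by the triangulated one. This article settles, in the negative, the question of whether the same holds for algebraic stacks.

An \emph{enhancement} of a $k$-linear triangulated category $\cT$ is a pretriangulated dg category $\cC$ over $k$ with a $k$-linear exact equivalence $H^0(\cC)\simeq\cT$. The enhancement is \emph{unique} if any two such dg categories are connected by quasi-equivalences. Uniqueness for geometric categories was conjectured by Bondal--Larsen--Lunts \cite{BLL} and proved for quasi-projective schemes by Lunts--Orlov \cite{LO}. Canonaco--Stellari \cite{CS} took up the problem for algebraic stacks. They treated $D(\Qcoh(\cX))$, as well as $\Perf(\cX)$ for a class of Noetherian stacks with quasi-finite affine diagonal. Following work of Antieau \cite{Ant}, Canonaco--Neeman--Stellari \cite{CNS} proved uniqueness for the derived categories of every abelian category, and for $\Dqc(X)$ and $\Perf(X)$ on every quasi-compact quasi-separated scheme $X$.

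Our first result shows that the last theorem fails for stacks, even for smooth and proper ones.

\begin{theorem}\label{intro:main}
Let $E$ be an elliptic curve over a field $k$. Let $X$ be a smooth projective geometrically connected $k$-scheme of dimension $d\geq4$ with $H^0(X,\omega_X^{\otimes2})\neq0$, and put $\cX=X\times BE^{2d-2}$. Then each of
\[
\Dqc(\cX),\qquad \Dqc(\cX)^c,\qquad \Perf(\cX)=\Dbc(\cX)
\]
has two $k$-linear enhancements which are not quasi-equivalent.
\end{theorem}

Here $BE^g$ is the classifying stack of the abelian variety $E^g$, and $(-)^c$ denotes compact objects. For instance, $\cX=E^4\times BE^6$ works over every field. Theorem~\ref{intro:main} is a special case of Theorem~\ref{thm:general}.

The diagonal of $\cX$ is not affine, and for $\Dbc$ this is necessary. Indeed, a Noetherian stack with affine diagonal satisfies $\Dbc(\cX)=D^b(\operatorname{coh}(\cX))$ by \cite[Appendix C]{HNR}, so \cite{CNS} applies. We do not decide whether $\Perf(\cX)$ has a unique enhancement for every stack with affine stabilizers.

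Enhancements can also be taken to be stable $\infty$-categories, with no ground field fixed. Then much smaller stacks suffice, and there can be infinitely many enhancements.

\begin{theorem}\label{intro:infinite}
Let $E$ be a complex elliptic curve and put $\cX=B(E\times E)$. Then each of $\Dqc(\cX)$, $\Dqc(\cX)^c$ and $\Perf(\cX)$ is, as a triangulated category, the homotopy category of infinitely many pairwise inequivalent stable $\infty$-categories.
\end{theorem}

This is proved at the end of \S\ref{sec:hochschild}. The category $\Dqc(\cX)$ of Theorem~\ref{intro:main} is also that of a derived scheme, which gives the following.

\begin{corollary}\label{intro:derived}
Over every field $k$ there is a projective quasi-smooth derived scheme $Y$ such that neither $\Dqc(Y)$ nor $\Perf(Y)$ has a unique $k$-linear enhancement.
\end{corollary}

Nonunique enhancements were first found for stable module categories, by Schlichting \cite{Sch} and Dugger--Shipley \cite{DS}. The closest earlier work is that of Rizzardo and Van den Bergh, from which we take three ideas. In \cite{RVa} they obtain an example over a field by deforming a graded field along a Hochschild class coming from a transcendental extension; Theorem~\ref{intro:infinite} uses classes of the same kind. In \cite{RVN}, with an appendix by Neeman, they construct a non-Fourier--Mukai functor from a class in $\HH^{2d}$ of a $d$-fold, whose degree is too large for $\Ext$ groups of sheaves to detect. In \cite{RVb} they use that short twisted complexes involve only the first few higher products. Our comparison of homotopy categories is also in the spirit of Franke's algebraicity theorem \cite{Fra,PP}.

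The proof has three steps. In \S\ref{sec:model} we identify $\Dqc(X\times BE^g)$ with a category of dg modules over $\cO_X[u_1,\dots,u_g]$, where $|u_i|=2$. In \S\ref{sec:twisted} we show that its triangulated structure is unaffected by higher products of arity at least $d+g+4$. In \S\ref{sec:hochschild} we multiply a class in $\HH^{g+2}(X)$ by all the vector fields $\partial/\partial u_i$. This gives a product of arity $2g+2$, which is invisible to the triangulated category once $g\geq d+2$. However, it prevents the operators $u_i$ from lifting to the new enhancement.

\section{Preliminaries}

Throughout, $k$ is a field. Large categories are regarded as small in a larger universe.

\subsection{Triangulated categories}

Write $\Hom^*(L,M)=\bigoplus_i\Hom(L,M[i])$ and $\End^*(M)=\Hom^*(M,M)$.

\subsubsection{Finite objects}

Let $\cT$ be compactly generated. Call $M\in\cT$ \textbf{finite} if $\Hom^*(C,M)$ is a finitely generated $\End^*(C)$-module for every $C\in\cT^c$. The subcategory $\cT^f$ of finite objects is preserved by every exact equivalence. Suppose that $\cT$ is linear over a field $K$ and has a compact generator $C$ with $\dim_K\End^*(C)<\infty$. Then $M$ is finite if, and only if, $\dim_K\Hom^*(C,M)<\infty$.

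\subsubsection{Nilpotence}\label{sec:nilpotence}

Let $\theta\colon\operatorname{id}\to[q]$ be a natural transformation of even degree which commutes with the shift. Consider a distinguished triangle $L\to M\to N\to L[1]$. If $\theta^a$ vanishes on $L$ and $\theta^b$ vanishes on $N$, then $\theta^{a+b}$ vanishes on $M$. Hence the objects on which $\theta$ is nilpotent form a thick subcategory.

\subsection{Enhancements}

We use strictly unital $A_\infty$-categories over $k$, with the sign conventions of \cite[Chapter I]{Sei}. Every such category is quasi-equivalent to a dg category, so we may use them as enhancements.

\subsubsection{Twisted complexes}

Let $\cP$ be an $A_\infty$-category with products $m_r$. These extend to finite formal sums of shifts of objects. A \textbf{twisted complex} $P$ is a finite family $(P^s)_{s\in\mathbb Z}$ of such sums, together with an endomorphism $\delta$ of $\bigoplus_sP^s$ of degree one which strictly increases $s$ and satisfies $\sum_rm_r(\delta,\dots,\delta)=0$. We call $s$ the \textbf{position}. Twisted complexes form a pretriangulated $A_\infty$-category $\Tw(\cP)$, with
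\begin{equation}\label{eq:tw}
\begin{aligned}
\mu_1(x)&=\sum m_r(\delta,\dots,\delta,x,\delta,\dots,\delta),\\
\mu_2(y,x)&=\sum m_r(\delta,\dots,\delta,y,\delta,\dots,\delta,x,\delta,\dots,\delta).
\end{aligned}
\end{equation}
The distinguished triangles of $H^0(\Tw(\cP))$ are those isomorphic to a standard triangle
\[
P\xrightarrow{f}Q\xrightarrow{\iota}\cone(f)\xrightarrow{\pi}P[1].
\]
The formulas for the shift, the cone, $\iota$ and $\pi$ do not involve the products. See \cite[\S3]{Sei}.

\subsubsection{Hochschild cohomology}

We use the following facts.
\begin{enumerate}
\item[(H1)] A class $\theta\in\HH^q(\cC)$ of even degree gives elements $\theta_M\in H^q(\hom(M,M))$, represented by the arity zero component of a cocycle. They commute with all morphisms of $H^*(\cC)$. This is compatible with quasi-equivalences and with restriction to full subcategories.
\item[(H2)] Let $\Gamma$ be a dg algebra, and let $\cC$ be a full dg category of h-projective dg $\Gamma$-modules which contains $\Gamma$. Then restriction $\HH^*(\cC)\to\HH^*(\Gamma)$ is an isomorphism \cite[\S4.4]{LV}.
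\item[(H3)] Let $X$ be smooth and projective over $k$, and let $\Inj(X)$ be the $k$-linear category of injective objects of $\Qcoh(X)$. Then $\HH^*(\Inj(X))\cong\Ext^*_{X\times X}(\cO_\Delta,\cO_\Delta)$ \cite[\S\S6--7]{LV}.
\end{enumerate}

\subsection{Schemes and algebraic stacks}\label{sec:stacks}

We follow \cite{HR} for derived categories of stacks. The projection formula and flat base change hold for representable quasi-compact quasi-separated morphisms \cite[\S4]{HR}. Perfectness can be checked on a smooth cover, so $\Perf(\cX)=\Dbc(\cX)$ when $\cX$ is smooth and of finite type over a field.

Let $X$ be smooth and projective of dimension $d$ over a field $K$, with $\cO_X(1)$ very ample. Then $\Dqc(X)=D(\Qcoh(X))$, and every quasi-coherent sheaf has injective dimension at most $d$. The bundle $G=\bigoplus_{i=0}^d\cO_X(i)$ is a compact generator \cite[Theorem 4]{Orl}. Its derived endomorphism algebra is smooth and proper over $K$, so $\Dqc(X)^f=\Perf(X)$ \cite{TV}.

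\section{A model via dg modules}\label{sec:model}

This section replaces the stack by a sheaf of graded polynomial rings. We fix the following for the rest of the article:
\begin{itemize}
\item a field extension $k\subseteq K$ and an elliptic curve $E$ over $K$;
\item a smooth projective geometrically connected $K$-scheme $X$ of dimension $d\geq0$, with $G$ as in \S\ref{sec:stacks} and $B=\bR\End(G)$;
\item an integer $g\geq1$.
\end{itemize}
Put $n=d+g$ and $\cX=X\times_KBE^g$. Let $\Lambda$ be the exterior algebra over $K$ on $g$ generators of degree $-1$, with zero differential.

Note that a dg algebra over a field whose cohomology has a basis $1,\xi$ with $|\xi|=-1$ is formal. Indeed, in a strictly unital minimal model, $m_r(\xi,\dots,\xi)$ has degree $2-2r$, and so vanishes for $r\geq2$.

\begin{lemma}\label{lem:stack}
The category $\Dqc(\cX)$ has a compact generator with derived endomorphism algebra $B\otimes_K\Lambda$. Moreover, $\Dqc(\cX)^f=\Perf(\cX)$.
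\end{lemma}

\begin{proof}
Let $q\colon\Spec(K)\to BE$ be the universal torsor and put $Q=\bR q_*\cO$. By base change, $q^*Q=\bR\Gamma(E,\cO_E)$. As $E$ has no nontrivial characters, the cohomology sheaves of $Q$ are $\cO_{BE}$ in degrees $0$ and $1$. So $Q$ is the cone of a morphism $\cO_{BE}[-2]\to\cO_{BE}$. In particular, $Q$ is perfect and $Q^\vee\cong Q[1]$. By adjunction, $\bR\End(Q)\cong\bR\Gamma(E,\cO_E)^\vee$ has one dimensional cohomology in degrees $0$ and $-1$, and no other cohomology. Hence it is quasi-isomorphic to the dg algebra $K[\xi]/(\xi^2)$.

Let $p=\operatorname{id}\times q^g\colon X\to\cX$ and $C=\bR p_*G=G\boxtimes Q^{\boxtimes g}$. Then $C$ is perfect, and $C^\vee\cong\bR p_*(G^\vee)[g]$. The projection formula gives
\begin{equation}\label{eq:adjunction}
\bR\Hom(C,M)\cong\bR\Gamma(\cX,C^\vee\otimes M)\cong\bR\Hom(G,p^*M)[g]
\end{equation}
for $M\in\Dqc(\cX)$. Since $p^*$ is conservative and preserves coproducts, $C$ is a compact generator.

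The external product gives a morphism of dg algebras
\[
B\otimes_K\bR\End(Q)^{\otimes g}\to\bR\End(C).
\]
As $Q\otimes Q^\vee\cong\bR q_*q^*Q^\vee$, its underlying morphism of complexes is a K\"unneth map for $X\times\Spec(K)^g$. So it is a quasi-isomorphism. Finally, \eqref{eq:adjunction} shows that $M$ is finite if, and only if, $p^*M$ is perfect.
\end{proof}

Let $R=k[u_1,\dots,u_g]$ with $|u_i|=2$. Write $R_a$ for the space of forms of polynomial degree $a$, and $R^\vee=\bigoplus_aR_a^\vee$ for the graded dual. Let $\Kos$ be the Koszul dg module on $u_1,\dots,u_g$, which is a finite semifree resolution of $k$ over $R$.

By a \textbf{graded module}, or a \textbf{dg module}, we mean a quasi-coherent one over $\cO_X\otimes_kR$. A graded module is \textbf{torsion} if each local section is killed by a power of the ideal $(u_1,\dots,u_g)$. In the derived category of dg modules, let $\cD$ be the full subcategory of objects with torsion cohomology.

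For a graded quasi-coherent $\cO_X$-module $F$, put $J(F)=F\otimes_kR^\vee$. There is an adjunction
\begin{equation}\label{eq:coinduction}
\Hom^*_{\cO_X\otimes R}(M,J(F))=\Hom^*_{\cO_X}(M,F)
\end{equation}
whenever $M$ is torsion or $F$ lies in a single degree. It sends $\varphi\colon M\to F$ to the map $x\mapsto\sum_\alpha\varphi(u^\alpha x)\otimes(u^\alpha)^\vee$, and either hypothesis makes this sum finite. The functor $J$ is exact, so it induces an exact functor $\Dqc(X)\to\cD$ which preserves coproducts.

We call a graded module \textbf{standard} if it equals $J(I)$, where $I=\bigoplus_{j\in\mathbb Z}I_j$ and each $I_j\in\Inj(X)$ is placed in degree $j$.

\begin{lemma}\label{lem:injectives}
Standard modules are injective graded modules. Every torsion graded module $M$ embeds in a standard module and has injective dimension at most $n$. If $M$ is injective, then it is isomorphic to a standard module.
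\end{lemma}

\begin{proof}
Each $J(I_j)$ is injective by \eqref{eq:coinduction}. The category of graded modules is locally Noetherian, so their direct sum is injective.

Let $S=\bigcap_i\ker(u_i)\subseteq M$ be the socle. Choose an injective hull $S\to I$ over $\cO_X$ and extend it to $M\to I$. The adjoint $M\to J(I)$ is injective on the socle. It is therefore injective, because a nonzero torsion module has nonzero socle. If $M$ is injective, then $S$ is injective over $\cO_X$, since taking the socle is right adjoint to an exact functor. In that case $I=S$, and $M\to J(I)$ splits with a complement whose socle is zero. So $M\cong J(I)$.

For the bound, take the cohomological Koszul complex of the commuting operators $u_i\otimes1-1\otimes u_i$ on $M\otimes_kR^\vee$. Its zeroth cohomology is $M$. Its higher cohomology vanishes if all $u_i$ act by zero on $M$, and hence in general, by the exhaustive socle filtration. So $M$ has a coresolution of length $g$ by modules of the form $J(F)$. Each of these has injective dimension at most $d$.
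\end{proof}

Regard a standard module $J(I)$ as a dg module with zero differential. As $\Hom^*(-,J(I))$ is exact, homotopy classes of maps from a dg module $M$ to $J(I)$ correspond to graded maps $H^*(M)\to J(I)$. In particular, $J(I)$ is K-injective, and so is every twisted complex of standard modules. Applying $J$ to a finite injective resolution of a quasi-coherent sheaf $F$, we obtain
\begin{equation}\label{eq:ext}
\Hom_{\cD}(J(G),J(F)[i])=\bigoplus_{a\geq0}\Ext^{i-2a}_X(G,F)\otimes_kR_a.
\end{equation}

\begin{proposition}\label{prop:model}
There is a $K$-linear exact equivalence $\Dqc(\cX)\simeq\cD$, which restricts to $\Perf(\cX)\simeq\cD^f$. Both $\Dqc(\cX)$ and $\cD$ are equivalent to $D(B\otimes_K\Lambda)$. Moreover, $J(G)\in\cD^f$.
\end{proposition}

\begin{proof}
Let $G_0$ be $G$ with all $u_i$ acting by zero. It is quasi-isomorphic to $G\otimes_k\Kos$. Since $\Kos$ is self-dual up to shift, we have
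\begin{equation}\label{eq:koszul}
\Hom^*_{\cD}(G_0,M)\cong\Hom^*_{\Dqc(X)}(G,M\otimes_R\Kos)
\end{equation}
up to a fixed shift. So $G_0$ is compact. If \eqref{eq:koszul} vanishes, then $M\otimes_R\Kos=0$. An operator $u_i$ cannot act invertibly on a nonzero object of $\cD$. Removing the Koszul factors one at a time gives $M=0$, so $G_0$ generates $\cD$.

Let $I^\bullet$ be a finite injective resolution of $G$. Up to shift, $J(I^\bullet)\otimes_R\Kos$ is a K-injective resolution of $G_0$. Its endomorphism dg algebra is $\End(I^\bullet)\otimes_k\End_R(\Kos)$. The second factor is a tensor product of $g$ dg algebras, each with cohomology $k$ in degrees $0$ and $-1$. Hence $\bR\End(G_0)\simeq B\otimes_K\Lambda$.

An enhanced triangulated category with coproducts and a compact generator is the derived category of the endomorphism dg algebra of that generator \cite[\S4]{Kel}. Together with Lemma~\ref{lem:stack}, this gives the equivalences. Lastly, \eqref{eq:coinduction} gives $\Hom^*_{\cD}(G_0,J(G))=\Ext^*_X(G,G)$, so $J(G)$ is finite.
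\end{proof}

\begin{lemma}\label{lem:nilpotent}
Let $M\in\cD^f$. If every $u_i$ is nilpotent in $\End^*_{\cD}(M)$, then $\End^*_{\cD}(M)$ is concentrated in finitely many degrees.
\end{lemma}

\begin{proof}
If $u_1^e$ vanishes on $M$, then $M$ is a direct summand of the cone of $u_1^e$. That cone is an iterated extension of shifts of the cone of $u_1$. The other $u_i$ are nilpotent on the latter by \S\ref{sec:nilpotence}. By induction, $M$ lies in the thick subcategory generated by $M\otimes_R\Kos$.

This object is isomorphic to $M\otimes^{\mathbf L}_Rk$, which is a complex on $X$ with all $u_i$ acting by zero. By \eqref{eq:koszul} and \S\ref{sec:stacks}, that complex is perfect. So $M$ lies in the thick subcategory generated by $G_0$. As $M$ is also finite, $\End^*_{\cD}(M)$ is finite dimensional over $K$.
\end{proof}

\section{Enhancements via twisted complexes}\label{sec:twisted}

In this section, we attach an enhancement of $\cD$ to every $A_\infty$-structure on the standard modules whose higher products begin late enough.

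For a $k$-linear category $\cI$, let $\cI[u]$ be the graded category with the same objects and with morphism spaces $\cI(I,I')\otimes_kR$. Here we take $\cI=\Inj(X)$.

\begin{definition}
A strictly unital $k$-linear $A_\infty$-structure $m$ on $\cI[u]$ is \textbf{admissible} if $m_1=0$, the product $m_2$ is the given composition, and $m_r=0$ for $3\leq r\leq n+3$. The \textbf{formal} structure is the one with $m_r=0$ for all $r\neq2$.
\end{definition}

Let $\cP$ be the graded category of standard modules. By \eqref{eq:coinduction}, a morphism $J(I)\to J(I')$ of degree $e$ is an arbitrary matrix with entries
\[
x_{j'j}\in\Hom(I_j,I'_{j'})\otimes_kR_a,\qquad 2a=j+e-j',
\]
and composition is matrix multiplication. Such an entry vanishes unless $j'\leq j+e$. Consequently, in any product of homogeneous matrices, fixing the first and last index leaves only finitely many choices for the others.

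An admissible $m$ therefore extends to $\cP$ by the formula which extends it to finite sums of shifts. Each entry of an $A_\infty$-relation involves finitely many indices, so the relations continue to hold. Denote the resulting $A_\infty$-category by $\cP_m$. For the formal structure, a twisted complex over $\cP_m$ is just a dg module $(\bigoplus_sP^s,\delta)$.

For a twisted complex $P$ over $\cP_m$, the components $P^s\to P^{s+1}$ of $\delta$ form a complex of injective graded modules. We denote it by $P^\bullet$.

\begin{definition}
A \textbf{resolution} is a twisted complex $P$ in positions $0,\dots,n$ such that $P^\bullet$ is exact in all positions $s>0$. Let $\cC_m\subseteq\Tw(\cP_m)$ be the full subcategory of resolutions. We write $\cC_0$ when $m$ is formal.
\end{definition}

In positions $0,\dots,n$, the term $m_r(\delta,\dots,\delta)$ vanishes for $r>n$. So the objects of $\cC_m$ do not depend on the admissible structure $m$.

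\begin{lemma}\label{lem:realization}
The natural functor $H^0(\cC_0)\to\cD$ is an exact equivalence.
\end{lemma}

\begin{proof}
Twisted complexes of standard modules are K-injective, so their homotopy category is a full triangulated subcategory of $\cD$. It remains to show that every $M\in\cD$ is isomorphic to a resolution. By Lemma~\ref{lem:injectives}, $H^*(M)$ has injective dimension at most $e$ for some $e\leq n$. We construct a resolution in positions $0,\dots,e$ by induction on $e$.

Choose an embedding of $H^*(M)$ in a standard module $P^0$, and lift it to $M\to P^0$. If $e=0$, we can choose an isomorphism, and we are done. Otherwise, the cone has cohomology $P^0/H^*(M)$, of injective dimension at most $e-1$. So the cone is isomorphic to a resolution $Q$ in positions $0,\dots,e-1$. Represent $P^0\to Q$ by a morphism $f$ of dg modules. Then $M\cong\cone(f)[-1]$, which is a twisted complex with $P^0$ in position $0$ and $Q^s[-1]$ in position $s+1$.

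The projection $Q\to Q^0$ identifies $H^*(Q)$ with the kernel of $Q^0\to Q^1$. As $f$ is surjective on cohomology, its component $P^0\to Q^0$ has exactly this kernel as its image. Hence $\cone(f)[-1]$ is a resolution.
\end{proof}

For twisted complexes $P$ and $Q$, let $F^t\subseteq\hom(P,Q)$ consist of the morphisms which increase position by at least $t$. This is a finite filtration, and $\mu_1(F^t)\subseteq F^{t+1}$.

\begin{lemma}\label{lem:filtration}
Let $m$ be admissible. Let $Q$ be a resolution, and let $P$ be a twisted complex over $\cP_m$ such that $P^\bullet$ is exact in all positions $s>0$. Then
\[
H^*(\hom(P,Q))=\frac{F^0\cap\ker(\mu_1)}{\mu_1(F^{-1})}.
\]
\end{lemma}

\begin{proof}
Only $m_2$ contributes to the maps $F^s/F^{s+1}\to F^{s+1}/F^{s+2}$ induced by $\mu_1$. Up to signs, they form the Hom complex from $P^\bullet$ to $Q^\bullet$. The complex $Q^\bullet$ is a bounded complex of injectives in positions $\geq0$, and $P^\bullet$ has cohomology in positions $\leq0$. So this Hom complex is exact at every $s<0$.

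Let $t\leq0$ and suppose $\mu_1(x)\in F^{t+1}$. If $x\in F^s$ with $s<t$, then its image in $F^s/F^{s+1}$ is a cycle, and hence a boundary. Subtracting a coboundary from $x$ moves it into $F^{s+1}$ without changing $\mu_1(x)$. By repeating this, we move $x$ into $F^t$.

For $t=0$, this shows that every cocycle is cohomologous to one in $F^0$. For $t=-1$, it shows that every coboundary in $F^0$ belongs to $\mu_1(F^{-1})$.
\end{proof}

We can now compare the homotopy categories.

\begin{proposition}\label{prop:comparison}
For every admissible $m$, the $A_\infty$-category $\cC_m$ is a $k$-linear enhancement of $\cD$.
\end{proposition}

\begin{proof}
Consider twisted complexes in positions $-1,\dots,n$. A nonzero term of \eqref{eq:tw} increases position by at most $n+1$, and each occurrence of $\delta$ increases it by at least one. So a nonzero term of $\mu_1(x)$ with $x\in F^{-1}$ contains at most $n+2$ copies of $\delta$. A nonzero term of $\mu_2(y,x)$ with $x,y\in F^0$ contains at most $n+1$ copies. In both cases its arity is at most $n+3$. Thus, in these positions,
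\begin{equation}\label{eq:independent}
\mu_1|_{F^{-1}}\quad\text{and}\quad\mu_2|_{F^0\otimes F^0}\quad\text{do not depend on $m$.}
\end{equation}
By Lemma~\ref{lem:filtration}, the identity on objects and on $F^0$ induces an isomorphism of $k$-linear categories
\[
\Phi\colon H^0(\cC_0)\to H^0(\cC_m)
\]
which commutes with the shift. We claim that $\Phi$ is exact as a functor to $H^0(\Tw(\cP_m))$. It suffices to extend each morphism to one distinguished triangle whose image is distinguished.

Let $f\colon P\to Q$ be a closed morphism of degree zero between resolutions, with $f\in F^0$. Form $C=\cone(f)$, placing $Q^s$ in position $s$ and $P^s[1]$ in position $s-1$. For both $A_\infty$-structures, $C$ is a twisted complex in positions $-1,\dots,n$, and $\iota\colon Q\to C$ and $\pi\colon C\to P[1]$ lie in $F^0$. The complex $C^\bullet$ is the cone of a chain map $P^\bullet\to Q^\bullet$, so it is exact in positions $s>0$. Hence Lemma~\ref{lem:filtration} applies with source $C$.

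Work first with the formal structure. By Lemmas~\ref{lem:realization} and~\ref{lem:filtration}, there are a resolution $W$ and a closed morphism $\varphi\colon C\to W$ in $F^0$ which is an isomorphism in the homotopy category. Choose a closed $w\colon W\to P[1]$ in $F^0$ representing $\pi\varphi^{-1}$. Using Lemma~\ref{lem:filtration} once more, we obtain $v\in F^0$ and $\psi\in F^{-1}$ with
\begin{equation}\label{eq:triangle}
\mu_1(\varphi)=0,\qquad\mu_2(\varphi,\iota)=v,\qquad\mu_2(w,\varphi)=\pi+\mu_1(\psi).
\end{equation}
So $(f,v,w)$ is a distinguished triangle for the formal structure.

By \eqref{eq:independent}, the identities \eqref{eq:triangle} also hold for $m$. It remains to check that $\varphi$ is still an isomorphism. Its cone $Z$ can be placed in positions $-2,\dots,n$. For a standard module $T$, each term of the differential of $\hom(T,Z)$ contains at most $n+2$ copies of $\delta$, and so has arity at most $n+3$. This complex is therefore the same as in the formal case, where it is acyclic. Standard modules generate $H^0(\Tw(\cP_m))$, so $Z$ is zero there. This proves the claim.

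Thus $\Phi$ is exact and fully faithful, and its essential image is a triangulated subcategory. Lemma~\ref{lem:realization} completes the proof.
\end{proof}

Let $\cC_m^c$ and $\cC_m^f$ be the full subcategories of $\cC_m$ corresponding to $\cD^c$ and $\cD^f$. They are enhancements of $\Dqc(\cX)^c$ and $\Perf(\cX)$, respectively.

\begin{lemma}\label{lem:reduction}
Let $m$ and $m'$ be admissible. If $\cC^f_m$ and $\cC^f_{m'}$ are not quasi-equivalent, then neither are $\cC_m$ and $\cC_{m'}$, nor $\cC^c_m$ and $\cC^c_{m'}$.
\end{lemma}

\begin{proof}
A quasi-equivalence between $\cC_m$ and $\cC_{m'}$ preserves finite objects. As $H^0(\cC_m)$ is compactly generated, the restricted Yoneda functor identifies $\cC_m$ with the dg derived category of $\cC_m^c$ \cite[\S4]{Kel}. So a quasi-equivalence between $\cC^c_m$ and $\cC^c_{m'}$ extends to one between $\cC_m$ and $\cC_{m'}$.
\end{proof}

\section{Nonuniqueness via Hochschild cohomology}\label{sec:hochschild}

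It remains to construct admissible structures and to tell the resulting enhancements apart. We begin with a calculation which is valid for any $k$-linear category $\cI$.

Let $C^{p,q}$ be the space of normalized Hochschild cochains of the graded category $\cI[u]$ which have arity $p$ and internal degree $q$. Write $b$ for the Hochschild differential and $\HH^{p,q}$ for its cohomology. Cochains on $\cI$ extend $R$-linearly to $\cI[u]$, and the derivations $\partial_i=\partial/\partial u_i$ are cocycles in $C^{1,-2}$. Cup product gives the K\"unneth decomposition
\begin{equation}\label{eq:kunneth}
\HH^{p,q}=\bigoplus_{2a-2l=q}\HH^{p-l}(\cI)\otimes_kR_a\otimes_k\bigwedge\nolimits^l\langle\partial_1,\dots,\partial_g\rangle.
\end{equation}
To see this, resolve the diagonal bimodule by the tensor product of the bar resolution of $\cI$ and the Koszul bimodule resolution of $R$. The Koszul differential becomes zero on cochains, and the coefficient spaces are finite dimensional for each $q$. In particular,
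\begin{equation}\label{eq:vanishing}
\HH^{p,q}=0\quad\text{for }q<-2g.
\end{equation}

\begin{lemma}\label{lem:deformation}
Let $\eta\in\HH^{g+2}(\cI)$ and $N=2g+2$. There is a strictly unital $A_\infty$-structure $m$ on $\cI[u]$, with $m_1=0$ and the given composition, such that
\[
m_r=0\ \text{ for }2<r<N,\qquad[m_N]=\eta\,\partial_1\cdots\partial_g.
\]
For any such $m$, the following hold.
\begin{enumerate}
\item The arity zero component of any Hochschild cocycle of degree two on $(\cI[u],m)$ has the form $\sum_ia_iu_i$, where $a_i\in\HH^0(\cI)$ and $a_i\eta=0$ for all $i$.
\item An element $a\in\HH^0(\cI)$ is the arity zero component of a Hochschild cocycle of degree zero on $(\cI[u],m)$ if, and only if, the Gerstenhaber bracket $[\eta,a]$ vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
The class $\eta\,\partial_1\cdots\partial_g$ lies in $\HH^{N,2-N}$. Let $m_N$ be a cocycle representing it. Suppose that $r>N$ and that the lower products have been constructed. The next $A_\infty$-relation asks that $b(m_r)$ equal a certain element of $C^{r+1,2-r}$, which is a cocycle by the preceding relations. As $2-r<-2g$, it can be solved by \eqref{eq:vanishing}. This constructs $m$.

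(1) Let $(\theta_r)_{r\geq0}$ be a cocycle of degree two, so that $\theta_r\in C^{r,2-r}$. The cocycle equations in arities $1$ and $N-1$ are
\[
b(\theta_0)=0,\qquad b(\theta_{N-2})=\pm[m_N,\theta_0].
\]
The first gives $\theta_0=\sum_ia_iu_i$ with $a_i\in\HH^0(\cI)$. On cohomology, the bracket with $\theta_0$ is a derivation of the cup product. So the second gives
\[
0=\sum_i\pm\,a_i\eta\,\partial_1\cdots\widehat{\partial_i}\cdots\partial_g+\sum_i\pm\,[\eta,a_i]\,u_i\,\partial_1\cdots\partial_g.
\]
By \eqref{eq:kunneth}, each $a_i\eta$ vanishes.

(2) A cocycle of degree zero has components $\theta_r\in C^{r,-r}$. If $\theta_0=a$, then the equation in arity $N-1$ forces $[\eta,a]\,\partial_1\cdots\partial_g=0$, and so $[\eta,a]=0$. Conversely, suppose that $[\eta,a]=0$. Put $\theta_0=a$ and $\theta_r=0$ for $0<r<2g$, and solve that equation for $\theta_{2g}$. For $r>2g$, the obstruction to finding $\theta_r$ lies in $\HH^{r+1,-r}$, which is zero by \eqref{eq:vanishing}.
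\end{proof}

From now on, $\cI=\Inj(X)$, viewed as a $k$-linear category, and $g\geq d+2$. Then $N=2g+2\geq n+4$, so the structures in Lemma~\ref{lem:deformation} are admissible. The ring $\HH^0(\cI)$ is the center of $\Qcoh(X)$, which is $H^0(X,\cO_X)=K$.

\begin{lemma}\label{lem:no_lift}
Let $m$ be as in Lemma~\ref{lem:deformation}, with $\eta\neq0$. Then every $\theta\in\HH^2(\cC^f_m)$ is nilpotent on $J(G)$.
\end{lemma}

\begin{proof}
Replace $\cC_m$ by a quasi-equivalent dg category. Let $L$ be an object representing $J(G)$, and let $\Gamma$ be its endomorphism dg algebra. The dg functor $\hom(L,-)$ induces an exact functor
\[
h\colon\cD\simeq H^0(\cC_m)\to D(\Gamma).
\]
We first show that, for every quasi-coherent sheaf $F$ and every $M\in\cD$, the map
\begin{equation}\label{eq:yoneda}
\Hom^*(J(F),M)\to\Hom^*(hJ(F),hM)
\end{equation}
is bijective.

The complexes $F$ for which this holds for all $M$ form a thick subcategory $\mathcal S\subseteq\Dqc(X)$. It contains $G$ by Yoneda's lemma, and so it contains every line bundle. By \eqref{eq:ext}, the functor $hJ$ preserves direct sums of sheaves. Hence $\mathcal S$ contains all direct sums of line bundles. Any quasi-coherent sheaf $F$ has a resolution $\cdots\to F_1\to F_0\to F$ by such sums. Since $\Ext_X^{d+1}(F,-)$ vanishes on quasi-coherent sheaves, $F$ is a direct summand of the complex $F_d\to\cdots\to F_0$ in $\Dqc(X)$. So $F\in\mathcal S$.

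The full subcategory of $\cC_m$ on the objects $J(I)$, with $I\in\cI$ in degree zero, is $(\cI[u],m)$. By \eqref{eq:yoneda}, it is quasi-equivalent to the full dg category on h-projective resolutions of the modules $hJ(I)$.

Now restrict $\theta$ to $\Gamma$, and extend it to all h-projective dg $\Gamma$-modules using (H2). Restricting again gives a class in $\HH^2(\cI[u],m)$. As $\HH^0(\cI)$ is a field and $\eta\neq0$, its arity zero component vanishes by Lemma~\ref{lem:deformation}(1). Thus $\theta$ is zero on every $hJ(I)$. The sheaf $G$ has a finite injective resolution, so \S\ref{sec:nilpotence} shows that $\theta$ is nilpotent on $hJ(G)=\Gamma$. This means that $\theta_L$ is nilpotent in $H^*(\Gamma)=\End^*_{\cD}(J(G))$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $k\subseteq K$ be fields and let $E$ be an elliptic curve over $K$. Let $X$ be a smooth projective geometrically connected $K$-scheme of dimension $d$. Suppose that $g\geq d+2$ and that $\HH^{g+2}(\Inj(X))$, computed over $k$, is nonzero. Put $\cX=X\times_KBE^g$. Then each of $\Dqc(\cX)$, $\Dqc(\cX)^c$ and $\Perf(\cX)$ has two $k$-linear enhancements which are not quasi-equivalent.
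\end{theorem}

\begin{proof}
Choose $\eta\neq0$, and let $m$ be given by Lemma~\ref{lem:deformation}. By Propositions~\ref{prop:model} and~\ref{prop:comparison} and Lemma~\ref{lem:reduction}, it suffices to show that $\cC_0^f$ and $\cC_m^f$ are not quasi-equivalent.

Suppose that they are. Let $M\in\cC_0^f$ correspond to the object $J(G)$ of $H^0(\cC_m^f)$. The dg category $\cC_0^f$ is $R$-linear, so multiplication by $u_i$ defines a class in $\HH^2(\cC_0^f)$. Transport it to $\cC_m^f$. By (H1) and Lemma~\ref{lem:no_lift}, each $u_i$ is nilpotent on $M$. So $\End^*(M)$ is concentrated in finitely many degrees, by Lemma~\ref{lem:nilpotent}. However, \eqref{eq:ext} gives
\[
\End^*(M)\cong\End^*(J(G))=\Ext^*_X(G,G)\otimes_kR,
\]
which is nonzero in every nonnegative even degree. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:main}]
Take $K=k$ and $g=2d-2$. Then $g\geq d+2$, because $d\geq4$. By (H3) and Serre duality on $X\times X$,
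\[
\HH^{g+2}(\Inj(X))\cong\Ext^{2d}_{X\times X}(\cO_\Delta,\cO_\Delta)\cong H^0(X,\omega_X^{\otimes2})^\vee\neq0.
\]
So Theorem~\ref{thm:general} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{intro:derived}]
Take $K=k$, $X=E^4$ and $g=6$. Let $Y$ be the product of $X$ with the derived self-intersection of the origin in $\mathbb A^g$. The pullback of $G$ is a compact generator of $\Dqc(Y)$ with derived endomorphism algebra $B\otimes_k\Lambda$. By Proposition~\ref{prop:model}, we have $\Dqc(Y)\simeq\Dqc(\cX)$ and $\Perf(Y)\simeq\Dqc(\cX)^c$. Now apply Theorem~\ref{intro:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:infinite}]
Take $k=\QQ$, $K=\CC$, $X=\Spec(\CC)$ and $g=2$. Then $\cI$ is the category of complex vector spaces. By (H2), $\HH^*(\cI)$ is the Hochschild cohomology of the $\QQ$-algebra $\CC$.

Choose a transcendence basis $\Xi$ of $\CC$ over $\QQ$ and distinct elements $x_1,x_2,\ldots\in\Xi$. Let $D_j$ be the derivation of $\CC$ which sends $x_j$ to $1$ and the rest of $\Xi$ to $0$. For $r\geq1$, put
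\[
\eta_r=\sum_{i=1}^rD_{4i-3}\cup D_{4i-2}\cup D_{4i-1}\cup D_{4i}\in\HH^4(\cI).
\]
Let $m(r)$ be a structure attached to $\eta_r$ by Lemma~\ref{lem:deformation}.

For $a\in\CC$, we have $[\eta_r,a]=\sum_{j=1}^{4r}\pm D_j(a)\,\zeta_j$. Here $\zeta_j$ is the cup product of the three derivations which occur in the same summand as $D_j$. The classes $\zeta_j$ are linearly independent over $\CC$. Indeed, coboundaries vanish on antisymmetrized tensors, and the antisymmetrizations of the corresponding triples from $\Xi$ are dual to the $\zeta_j$. So $[\eta_r,a]=0$ if, and only if, $a$ lies in
\[
K_r=\bigcap_{j\leq4r}\ker(D_j).
\]
This field is the algebraic closure in $\CC$ of $\QQ(\Xi\setminus\{x_1,\dots,x_{4r}\})$. Thus $\CC$ has transcendence degree $4r$ over $K_r$.

Under $\cD\simeq D(\Lambda)$, the finite objects are the dg modules with finite dimensional cohomology, and $J(\CC)$ has one dimensional cohomology. As $\Lambda$ lies in nonpositive degrees and $\Lambda^0=\CC$, truncation shows that $J(\CC)$ generates $\cD^f$. Its endomorphism $A_\infty$-algebra in $\cC^f_{m(r)}$ is $\CC[u_1,u_2]$, with the restriction of $m(r)$. Apply (H2), and Lemma~\ref{lem:deformation}(2) for the one object category $\CC$. It follows that the image of
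\[
\HH^0(\cC^f_{m(r)})\to\End(J(\CC))=\CC
\]
is $K_r$.

Let $M\in\cD^f$ be any object for which $\End(M)$ is a field. This field is finite over $\CC$, and so equals $\CC$. If $\theta\in\HH^0(\cC^f_{m(r)})$ acts on $J(\CC)$ by $a$, then $\theta-a$ is nilpotent on $M$ by \S\ref{sec:nilpotence}. So $\theta$ acts on $M$ by $a$ as well. Therefore, for every such $M$, the field $\End(M)$ has transcendence degree $4r$ over the image of $\HH^0(\cC^f_{m(r)})$. This number is invariant under $\QQ$-linear quasi-equivalences. Hence the $\cC^f_{m(r)}$ are pairwise inequivalent. By Lemma~\ref{lem:reduction}, so are the $\cC_{m(r)}$ and the $\cC^c_{m(r)}$.

Finally, idempotent complete pretriangulated dg categories over $\QQ$, up to quasi-equivalence, are the same as idempotent complete $\QQ$-linear stable $\infty$-categories \cite{Coh}. Since $\QQ$ is a localization of the sphere spectrum, every equivalence between the underlying stable $\infty$-categories is $\QQ$-linear. So these enhancements remain inequivalent as stable $\infty$-categories.
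\end{proof}

\end{document}
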